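\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\rU}{\rho_{\mathrm U}}
\newcommand{\rM}{\rho_{\mathrm M}}

\title{Sharp Second-Best Welfare from\\ Sums and Minima of Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does a matching market lose no more welfare to private information than
the worst bilateral trade? Liu, Qin, and Wang found the sharp ratios of
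second-best to first-best welfare for arbitrary priors and for buyers with
monotone hazard rates (MHR). We give one short proof for both classes.
A single differential equation produces either a welfare certificate for a
basic buyer or a seller that refutes the guarantee. Sums of certificates
handle general buyers, and pointwise minima handle markets. The argument also
extends the MHR guarantee to all downward-closed constraints, which was open.
Attainment follows from compactness. The enclosure
$.8882516903<\rU<.8882516904$ of the unrestricted constant follows from
tangent inequalities at one point, in place of a computer search.
We do not reprove the decimal enclosure of the MHR constant. We characterize
that constant exactly, and its digits still rest on the original interval
computation.
\end{abstract}

\section{Introduction}
An item should change hands when its buyer values it more than its seller.
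If both values are private, a mechanism that is truthful, voluntary, and
unsubsidized must in general give up some of these trades~\cite{MS83}.
Let $A$ be the sellers' total expected value, $G$ the first-best gains from
trade, and $G_{\SB}$ the supremum of the gains of such mechanisms. The two
welfare benchmarks are
\[
 W_{\FB}=A+G,\qquad W_{\SB}=A+G_{\SB}.
\]
Liu, Qin, and Wang~\cite{LQW26b} determined the worst case of
$W_{\SB}/W_{\FB}$ in two classes of priors. For each class, their proof has a
joint decomposition of buyer and seller, a transfer to markets, and a large
interval computation. We show that one argument serves both classes, and that
it never needs to iron, decompose, or discretize a seller.

\subsection{Main Results}
A market consists of finitely many unit-demand buyers and single-item sellers,
with independent nonnegative scalar types, and a downward-closed family
$\mathcal F$ of feasible matchings. We assume $0<W_{\FB}<\infty$.
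The second best ranges over mechanisms that are Bayesian incentive compatible
(BIC), interim individually rational (IR), and free of expected deficit.
Transfers are integrable and may have either sign.

The class $\mathcal U$ allows all priors. The class $\mathcal M$ allows all
sellers and requires MHR buyers: $B=g(E)$, where $E$ is a unit exponential
and $g\ge0$ is continuous, nondecreasing, and concave. An atom at the top is
permitted. Let $\rU$ and $\rM$ be the infima of $W_{\SB}/W_{\FB}$ over bounded
bilateral instances of the two classes.

\begin{theorem}[Sharp welfare ratios]\label{thm:main}
Every downward-closed market satisfies $W_{\SB}\ge\rU W_{\FB}$, and
$W_{\SB}\ge\rM W_{\FB}$ if its buyers are MHR. The constants are given exactly
by Proposition~\ref{prop:constants}, and
\[
 .8882516903<\rU<.8882516904.
\]
Each is attained by a bounded bilateral instance. The MHR infimum is the same
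for atomless buyers. All of this remains true under pointwise strong budget
balance.
\end{theorem}

This differs from \cite[Theorem~1.1]{LQW26b} in two respects. First, the MHR
guarantee there requires every matching of a graph to be feasible, and the
downward-closed case is posed as an open problem. Second, that theorem also
contains the enclosure
\begin{equation}\label{eq:digits}
 .911389368124<\rM<.911389368127,
\end{equation}
\emph{for which we have no new proof}. We show that $\rM$ is determined by the
same explicit function that is evaluated in \cite[Appendix~C]{LQW26b}, so that
computation yields \eqref{eq:digits} unchanged. Without it, the only numerical
bounds on $\rM$ proved here are $\rU\le\rM\le123/128$. None of our proofs
relies on \eqref{eq:digits} or on a lemma of~\cite{LQW26a,LQW26b}.

The core is the following equivalence. The basic buyers are truncated Pareto
for $\mathcal U$ and shifted capped exponential for $\mathcal M$. The number
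$\Delta$ is read off a scalar differential equation in
Section~\ref{sec:basic}.

\begin{theorem}[Reduction to basic buyers]\label{thm:reduction}
Fix either class and $0<\rho<1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $W_{\SB}\ge\rho W_{\FB}$ in every bounded bilateral instance of the class.
\item $\Delta\ge0$ for every $a\in(0,1)$ and every interior basic buyer of the
class.
\item $W_{\SB}\ge\rho W_{\FB}$ in every downward-closed market of the class.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview}
\paragraph{One equation.}
Fix the multiplier on the budget. A certificate for a buyer is a trading rule
that meets the welfare target at every seller cost. For a basic buyer we solve
for a rule whose slack is constant. Nonnegative slack makes it a certificate.
With negative slack, the same solution defines a seller on which the guarantee
fails.

\paragraph{Sums.}
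We describe a rule by the highest cost at which each buyer rank trades. In this
coordinate the Lagrangian is linear and the target is sublinear, so certificates
add. This replaces both joint decompositions of~\cite{LQW26b}.

\paragraph{Minima.}
In a market, the first best selects an edge on an upper tail of the buyer's
prior, and this tail shrinks as the seller's cost grows. We take the pointwise
minimum of the rules for these tails. At each cost it agrees with one of them
and pays no more rent, so it meets the target. This replaces the minimax
argument, cap-monotone recursion, and composition theorem that~\cite{LQW26b}
imports from~\cite{LQW26a}, as well as its rectangle packing for MHR buyers.

\paragraph{Attainment and evaluation.}
Markov's inequality confines nearly extremal instances to a compact set. Thus
attainment no longer depends on a computation. For $\rU$, convexity eliminates
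two of the three parameters, and a quadratic bound handles the third. This
replaces a cover by $167{,}505$ boxes.

\subsection{Related Work}
The closest work is~\cite{LQW26b}, and several ideas used here come from it.
They are the affine welfare inequality, the two basic families, the recovery of
values from ironed scores, the supporting-line step for MHR buyers, and the
charging of each endowment to one partner. So are the differential equation and
hard seller for capped exponentials, which we put in a form that covers both
families. The base point of Appendix~\ref{app:value} is a rounding of the
minimizer reported there. Certificates that hold for each seller type appear
earlier in the fixed-price analysis of Liu, Ren, and Wang~\cite{LRW23}.

For gains from trade, the sharp second-best ratio is $1/2$ in bilateral
trade~\cite{LQRW26}, matching markets~\cite{BLWZ26,LQW26a}, and
multidimensional markets~\cite{BCWWX26}. Thinning the first-best matching edge
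by edge, using the stability of partners, follows Babaioff et
al.~\cite{BRTW26}. Bei et al.~\cite{BLWZ26} do so in rank space and use
contractions of ranks. Liu, Qin, and Wang~\cite{LQW26a} compose typewise
Lagrangian bounds, and their MHR theorem for gains already places the caps on
the MHR side. Payments and ironing go back to Myerson~\cite{Mye81}. The
balancing of transfers is standard; see B\"orgers and Norman~\cite{BN09}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the dual. Section~\ref{sec:cert} builds
certificates, and Section~\ref{sec:market} carries them to markets.
Section~\ref{sec:sharp} identifies the constants and proves attainment.
Appendix~\ref{app:value} evaluates $\rU$.

\section{Preliminaries}\label{sec:prelim}
We first dualize the budget and then express the dual through quantiles.
Discard buyers who occur in no feasible matching; all remaining types have
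finite means. For a mechanism, let $\Gamma$ be its expected gains and $\Lambda$
its expected payment surplus. Throughout, $k=1-a$ and $\kappa=1-\rho$. Define
\[
 N_a=\sup\{k\Gamma+a\Lambda:\text{BIC and IR mechanisms}\},\qquad 0\le a\le1.
\]

\subsection{Budget Duality}
The VCG mechanism gives $N_0=G$. If $G>0$, then $N_1>0$: on some feasible edge,
a buyer price and a strictly lower seller price are both accepted with positive
probability.

\begin{lemma}[Budget duality]\label{lem:dual}
$G_{\SB}=\min_{0\le a<1}N_a/k$. Hence, for $0<\rho<1$, we have
$W_{\SB}\ge\rho W_{\FB}$ if and only if
\begin{equation}\label{eq:affine}
 N_a\ge k(\rho G-\kappa A)\qquad\text{for all }a\in(0,1).
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Clearly $kG_{\SB}\le N_a$. If $G=0$, take $a=0$. Otherwise, the pairs
$(\Lambda,\Gamma)$ of BIC and IR mechanisms form a convex set that misses the
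open quadrant $\{\Lambda>0,\ \Gamma>G_{\SB}\}$. A separating line gives
$a\in[0,1]$ with $N_a\le kG_{\SB}$, and $a<1$ because $N_1>0$.
\end{proof}

\subsection{Rank Rules}
Write each type as $f(q)$, where the \emph{rank} $q$ is uniform on $(0,1]$ and
$f$ is left-continuous. For a buyer $f=b$ is nonincreasing, and for a seller
$f=s$ is nondecreasing. Put
\[
 f^\sharp(\eta)=k\int_0^\eta f+a\eta f(\eta).
\]
A \emph{rank rule} $x$ maps rank profiles to lotteries over $\mathcal F$, so
that each agent's interim service probability $X(q)$ is nonincreasing. Then
$X(q)=\mu([q,1])$ almost everywhere for a measure $\mu$ on $(0,1]$. The
\emph{value} of $x$ is
\[
 \mathcal L(x)=\sum_i\int b_i^\sharp\dd\mu_i-\sum_j\int s_j^\sharp\dd\mu_j.
\]
The next lemma is Myerson's payment identity in this notation.

\begin{lemma}[Rank form of the dual]\label{lem:rank}
$N_a=\sup_x\mathcal L(x)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:rank}]
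Given $x$ of finite value, draw each agent's rank uniformly among those
consistent with her report, and use the interim transfer
$\int_{[q,1]}f\dd\mu$. In effect she is offered the price $f(\eta)$ with
$\eta\sim\mu$, and rank $q$ accepts when $\eta\ge q$. This is optimal for her,
so the mechanism is BIC and IR.\footnote{If $q$ is an atom of $\mu$, she is
indifferent to that offer and accepts the fraction that matches $X(q)$. Types
outside the range of $f$ form a null set and receive their best option in the
closure of the menu.} Offer $\eta$ contributes $\int_0^\eta f$ to her expected
value or cost and $\eta f(\eta)$ to her expected transfer. Hence
$k\Gamma+a\Lambda=\mathcal L(x)$.

Conversely, a BIC and IR mechanism induces a rank rule. Its interim utilities
satisfy $\pi\ge0$ and $\pi(q)\ge\pi(q')+|f(q)-f(q')|X(q')$ for $q<q'$. Summing
over ever finer partitions and using left continuity gives
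$\pi(q)\ge\int_{[q,1]}|f(q)-f(\eta)|\dd\mu(\eta)$. The right side is the utility
under the transfers above, so those transfers maximize $\Lambda$.
\end{proof}

We use two consequences. First, if $f$ is Lipschitz, call
$(f^\sharp)'=f+aqf'$ its \emph{score}. The agent's term in $\mathcal L$ is then
the integral of her score times $X$. A bilateral instance with buyer score $u$
and seller score $v$ therefore has
\begin{equation}\label{eq:score}
 N_a\le\E(u-v)_+.
\end{equation}
Second, suppose a seller of cost $S$ is served with probability $p(S)$, where
$p$ is nonincreasing with bounded support. The envelope receipt
$Sp(S)+\int_S^\infty p$ is BIC and IR, so
\begin{equation}\label{eq:seller}
 \int s^\sharp\dd\mu\le\E\Bigl[Sp(S)+a\int_S^\infty p\Bigr].
\end{equation}

\section{Certificates for Bilateral Trade}\label{sec:cert}
Fix $a,\rho\in(0,1)$. Consider a buyer with Lipschitz quantile function $b$ and
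nonincreasing score $u$. Let $r$ be the length of the interval on which $u>0$,
and let $H(s)=\E(B-s)_+$. A \emph{certificate} is a nonincreasing
$\sigma:[0,1]\to[0,\infty)$ with $\sigma(1)=0$ and
\begin{equation}\label{eq:cert}
 \int_0^\eta(u_+-a\sigma)-k\eta\,\sigma(\eta)
 \ \ge\ k\bigl[\rho H(\sigma(\eta))-\kappa\,\sigma(\eta)\bigr]
 \qquad(0\le\eta\le1).
\end{equation}
Informally, rank $\eta$ trades with costs below $\sigma(\eta)$, and
\eqref{eq:cert} is the share of \eqref{eq:affine} that belongs to cost
$\sigma(\eta)$. We construct certificates for basic buyers and then add them.

\subsection{Basic Buyers and Hard Sellers}\label{sec:basic}
The \emph{basic buyers} of the two classes are
\begin{align*}
 \mathcal U:&\quad b(q)=\min\{1,(r/q)^{1/a}\},&&0<r\le1,\\
 \mathcal M:&\quad b(q)=\min\{U,\ell-\log q\},&&0\le\ell\le a\le U.
\end{align*}
The first has score $\ind_{(0,r)}$. The second has score $U$ for
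$q<e^{\ell-U}$ and $\ell-a-\log q$ afterwards, so $r=e^{\ell-a}$. Call them
\emph{interior} if $r<1$ and if $0<\ell<a<U$, respectively.

For an interior basic buyer put $\beta(s)=\kappa+\rho\Prb(B>s)$. Set $\sigma=0$
on $[r,1]$, and solve
\begin{equation}\label{eq:ode}
 \sigma'(\eta)=-\frac{u(\eta)-\sigma(\eta)}{k[\beta(\sigma(\eta))-\eta]}
\end{equation}
backwards from $\eta=r$. While $\sigma<b(\eta)$, the function $\beta$ is
Lipschitz and $\Prb(B>\sigma)\ge\eta$, so the denominator is at least
$k\kappa(1-r)$. Since $u\le b$ is positive and nonincreasing on $(0,r)$,
Gr\"onwall's inequality keeps $0<\sigma<u$ there. Thus there is a unique
Lipschitz solution on $[0,r]$, and it is strictly decreasing. Define
\[
 \Delta=\kappa\,\sigma(0)-\rho H(\sigma(0)).
\]

\begin{lemma}[A certificate or a hard seller]\label{lem:ode}
If $\Delta\ge0$, then $\sigma$ is a certificate. Whatever the sign of $\Delta$,
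there is a seller on $[0,\sigma(0)]$ with score $v\ge0$ such that
\begin{equation}\label{eq:hard}
 N_a\le\E(u-v)_+=k(\rho G-\kappa A+\Delta).
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:ode}]
The left side of \eqref{eq:cert} minus the right side has derivative
$u_+-\sigma+k[\beta(\sigma)-\eta]\sigma'=0$. It therefore equals its value
$k\Delta$ at $\eta=0$. This proves the first claim.

Let $\zeta\in[0,r]$ be random with
\[
 \Prb(\zeta\ge\eta)=F(\eta)
 :=\exp\Bigl(-\int_0^\eta\frac{a\dd t}{k[\beta(\sigma(t))-t]}\Bigr),
 \qquad 0\le\eta\le r,
\]
and let $S=\sigma(\zeta)$. On the atom $\zeta=r$, cost and score are zero.
Elsewhere $s(F(\eta))=\sigma(\eta)$, so the score is
$\sigma+aF\sigma'/F'=u(\eta)$ by \eqref{eq:ode}. Hence
$\E(u-v)_+=\E[\int_0^\zeta u-\zeta v]$. Moreover,
\[
 \E[\zeta(v-S)]=-a\int_0^r\eta\,\sigma'(\eta)F(\eta)\dd\eta
 =a\,\E\int_0^\zeta(\sigma-S).
\]
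So $\E(u-v)_+$ is the mean of the left side of \eqref{eq:cert} at $\eta=\zeta$.
By the first paragraph, that mean is $k\E[\rho H(S)-\kappa S+\Delta]$.
\end{proof}

\subsection{Sums of Certificates}
A \emph{simple} buyer of $\mathcal U$ is one whose quantile function is a finite
nonnegative combination of basic ones. A simple buyer of $\mathcal M$ has
$b(q)=g(-\log q)$ with $g$ bounded and made of finitely many linear pieces.
In both classes the score is nonincreasing. Also, each \emph{upper tail}
$q\mapsto b(mq)$, $0<m\le1$, is again simple.

\begin{lemma}[Certificates add]\label{lem:sum}
Under condition~(ii) of Theorem~\ref{thm:reduction}, every simple buyer of the
class has a certificate.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Every basic buyer is a limit of interior ones, with $u_+$ converging in $L^1$
and $H$ uniformly. Their certificates are monotone and uniformly bounded. By
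Helly's theorem a subsequence converges pointwise, and the limit is a
certificate.

Now let buyers $b_l$ have certificates $\sigma_l$, let $c_l\ge0$, and suppose
\begin{equation}\label{eq:split}
 b\le\sum_lc_lb_l,\qquad u_+=\sum_lc_l(u_l)_+.
\end{equation}
Then $\sigma=\sum_lc_l\sigma_l$ is a certificate for $b$. Indeed, the left side
of \eqref{eq:cert} adds, and $H(\sum_lc_ls_l)\le\sum_lc_lH_l(s_l)$ because the
positive part is subadditive. For $\mathcal U$, \eqref{eq:split} holds by
definition.

For $\mathcal M$, assume $g\not\equiv0$. In the variable $t=-\log q$ the score
is $g-ag'$, where $g'$ is the right derivative. Let $t_0$ be the infimum of the
$t\ge0$ at which it is positive. If $t_0>0$, then
$t_0g'(t_0-)\le g(t_0)\le ag'(t_0-)$ and $g(t_0)>0$, so $t_0\le a$. Let
$t_1,\dots,t_n$ be the kinks after $t_0$, with slope drops $c_1,\dots,c_n$.
Put $c_0=g(t_0)/a-g'(t_0)\ge0$, and consider
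\[
 \sum_{l=0}^nc_l\,\bigl(a-t_0+\min\{t,t_l\}\bigr).
\]
This equals $g$ for $t\ge t_0$. Before $t_0$ it is linear with slope
$g(t_0)/a\le g'(t_0-)$, so it lies above $g$. Each bracket is a basic buyer with
$\ell=a-t_0$, whose score is nonpositive before $t_0$ and nonnegative after it.
Thus \eqref{eq:split} holds.
\end{proof}

We now have a certificate for every upper tail of every simple buyer. The
market argument needs nothing more.

\section{Welfare Transfer to Matching Markets}\label{sec:market}
Assume condition~(ii) of Theorem~\ref{thm:reduction} and fix $a\in(0,1)$.
We first prove \eqref{eq:affine} for simple buyers and arbitrary sellers, and
then for general buyers.

\subsection{Minima of Certificates}
Inverting a certificate gives the probability of trade at each seller cost.

\begin{lemma}[Service functions]\label{lem:service}
For a simple buyer and $m\in[0,1]$, there is a nonincreasing
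$p_m:[0,\infty)\to[0,\min\{m,r\}]$ with bounded support such that, for all
$s\ge0$,
\begin{equation}\label{eq:service}
 b^\sharp(p_m(s))-sp_m(s)-a\int_s^\infty p_m
 \ \ge\ k\Bigl[\rho\int_0^m(b-s)_+-\kappa ms\Bigr].
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:service}]
Take $p_0=0$. For $m>0$, pass to the tail $b(m\,\cdot)$ and multiply its service
function by $m$; this reduces the claim to $m=1$. Let $\sigma$ be a certificate
and let $p(s)$ be the length of $\{\sigma>s\}$. Fix $s$ and put $\eta=p(s)$. Then
$sp(s)+a\int_s^\infty p=k\eta s+a\int_0^\eta\sigma$. The function
\[
 z\longmapsto\int_0^\eta(u_+-a\sigma)-k\eta z-k[\rho H(z)-\kappa z]
\]
is concave, and by \eqref{eq:cert} it is nonnegative at $\sigma(\eta+)$ and
$\sigma(\eta-)$. It is therefore nonnegative at $s$, which lies between them.
(For $\eta=1$, use $\sigma(1)=0$ as the lower point. For $\eta=0$, the function
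is increasing and $s\ge\sigma(0+)$.) Finally take $p_1=\min\{p,r\}$. Then
$p_1\le p$ and $b^\sharp(p_1(s))=\int_0^\eta u_+$.
\end{proof}

\begin{proposition}[Markets with simple buyers]\label{prop:market}
Suppose all buyers are simple. There are rank rules $x_n$ with
$\liminf_n\mathcal L(x_n)\ge k(\rho G-\kappa A)$ that serve only buyer ranks of
positive score.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:market}]
Let $M$ be a maximum-gain feasible matching for the true costs and the rounded
values $b_i(\lceil nq_i\rceil/n)$. Break ties by a fixed order on $\mathcal F$.
The expected true gains $G_n$ of $M$ tend to $G$. Raising a matched buyer's
value, or lowering a matched seller's cost, does not change $M$: all matchings
covering that agent gain equally, and the others gain nothing.

Fix an edge $e=(i,j)$ and the ranks $\omega$ of all other agents. By the last
remark, $e\in M$ exactly when $q_i\le m(S_j)$, for a nonincreasing function
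$m:[0,\infty)\to\{0,\frac1n,\dots,1\}$. With the service functions of buyer $i$,
define
\[
 p(s)=\min\bigl\{p_c(s):\ c\in\tfrac1n\mathbb Z,\ \ m(s)\le c\le m(0)\bigr\}.
\]
Let $x_n$ trade on $e$ when $q_i<p(S_j)$. Since $p\le m$, the traded edges form a
subset of $M$, which is feasible. The index set grows with $s$, so $p$ is
nonincreasing. Each edge is thus monotone in the ranks of its endpoints, and
$x_n$ is a rank rule.

Let $c$ attain the minimum at $s$. It stays in the index set at higher costs,
so $p\le p_c$ on $[s,\infty)$, with equality at $s$. Now \eqref{eq:service} gives
\[
 b_i^\sharp(p(s))-sp(s)-a\int_s^\infty p
 \ \ge\ k\Bigl[\rho\int_0^{m(s)}(b_i-s)-\kappa\,m(0)\,s\Bigr].
\]
Put $s=S_j$, average over $S_j$ and $\omega$, and sum over edges. By
\eqref{eq:seller}, the left sides total at most $\mathcal L(x_n)$. The integrals
on the right total $G_n$. Finally, $m(0)$ is independent of $S_j$, and $\E m(0)$
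is the probability that $e\in M$ when seller $j$ has cost zero. These
probabilities sum to at most one over the edges at $j$. Hence
$\mathcal L(x_n)\ge k(\rho G_n-\kappa A)$.
\end{proof}

\subsection{General Priors}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Trivially (iii) implies (i). Lemma~\ref{lem:dual} and \eqref{eq:hard} show that
(i) implies (ii). Assume (ii); we must prove \eqref{eq:affine} in every market.

By Lemma~\ref{lem:rank}, lowering a buyer's quantile function cannot increase
$N_a$. If the quantile functions are approximated from below, then $G$ converges
by dominated convergence. For $\mathcal M$, interpolate each $g$ linearly on a
finite grid and continue it by a constant. This gives simple buyers, and
Proposition~\ref{prop:market} applies.

For $\mathcal U$, we may likewise assume that each $b$ takes finitely many
values. Then $b^\sharp$ is piecewise linear with downward jumps. Its least
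concave majorant $C$ is a polygon with vertices on the graph of $b^\sharp$.
The step function $\tilde u=(C')_+$ is a nonnegative combination of indicators
$\ind_{(0,r_l)}$, so it is the score of a simple buyer $\tilde b$. We have
$\tilde b^\sharp\ge C\ge b^\sharp$. The identity
\[
 a\eta^{k/a}\int_0^\eta f=\int_0^\eta t^{k/a-1}f^\sharp(t)\dd t
\]
then gives $\int_0^\eta\tilde b\ge\int_0^\eta b$ for all $\eta$. Hence
$\E(B-z)_+=\max_\eta\int_0^\eta(b-z)$ does not decrease when $\tilde b$ replaces
$b$. As a function of one buyer's value, the first-best gain is a constant plus
$(B-z)_+$ for some $z$. So replacing all buyers does not decrease $G$.

Take a rule from Proposition~\ref{prop:market} for the new buyers. In the
original market, run it after redrawing each buyer's rank uniformly within its
interval of linearity of $C$. The sellers' interim services are unchanged. A
buyer's service $X$ becomes its average $\bar X$ over these intervals. The
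measure $\bar\mu$ sits on vertices in the rising part of $C$, where
$b^\sharp=\tilde b^\sharp$. Therefore
$\int b^\sharp\dd\bar\mu=\int\tilde u\bar X=\int\tilde uX$. The value of the rule
is preserved, which proves \eqref{eq:affine}.
\end{proof}

\section{Sharp Constants and Their Attainment}\label{sec:sharp}
For two uniform priors on $[0,1]$, the second best trades when
$B-S\ge1/4$~\cite{MS83}. Its gains are $9/64$, so $\rU\le\rM\le123/128<.97$.
We now make condition~(ii) explicit and show that both infima are attained.

\subsection{Exact Characterizations}
A \emph{Pareto pair} with parameters $a,p,r\in(0,1)$ is a bilateral instance in
which $B$ and $1-S$ are basic buyers of $\mathcal U$ with top atoms $r$ and $p$.
Both scores take values in $\{0,1\}$, and $\E(u-v)_+=pr$.

For an interior basic buyer of $\mathcal M$, let $L$ be the root of
$\kappa L=\rho H(L)$. Let $z=s(U-a)$, where
\[
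 \frac{\mathrm ds}{\mathrm dy}=\frac{y-s}{k(e^{y+a-\ell}\beta(s)-1)},
 \qquad s(0)=0.
\]
The residual of \cite[Section~4.3]{LQW26b} is
\[
 \mathcal R(a,\ell,U;\rho)
 =e^{\ell-U}(U-z)^k-k\int_z^L\beta(s)(U-s)^{-a}\dd s.
\]

\begin{proposition}[The two constants]\label{prop:constants}
The constant $\rU$ is the infimum of $(A+pr/k)/(A+G)$ over Pareto pairs. The
constant $\rM$ is the largest $\rho\in(0,1)$ such that
$\mathcal R(a,\ell,U;\rho)\ge0$ whenever $0<\ell<a<\min\{1,U\}$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:constants}]
By \eqref{eq:score} and Lemma~\ref{lem:dual}, each of these ratios is at least
$\rU$. Conversely, for a basic buyer of $\mathcal U$, the hard seller has score
$0$ on ranks below $p=F(r)$ and score $1$ above. Solving $s+aqs'=1$ with
$s(p)=0$ shows that the instance is a Pareto pair. If $\rho$ is at most its
ratio, \eqref{eq:hard} gives $\Delta\ge0$. Now apply
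Theorem~\ref{thm:reduction}.

For $\mathcal M$, put $q_0=e^{\ell-U}$. On $(q_0,r)$, the substitution
$y=u(\eta)$ turns \eqref{eq:ode} into the equation for $s$, so $z=\sigma(q_0)$.
On $(0,q_0)$, \eqref{eq:ode} reads
$[\eta(U-\sigma)^k]'=-k\beta(\sigma)(U-\sigma)^{-a}\sigma'$. Integrating gives
$\mathcal R=k\int_L^{\sigma(0)}\beta(s)(U-s)^{-a}\dd s$. This has the sign of
$\sigma(0)-L$, which is the sign of $\Delta$. Apply
Theorem~\ref{thm:reduction} again.
\end{proof}

\begin{theorem}[The unrestricted value]\label{thm:value}
$.8882516903<\rU<.8882516904$.
\end{theorem}
The proof is in Appendix~\ref{app:value}.

\subsection{Attainment and Payment Conventions}
\begin{proposition}[Attainment]\label{prop:attain}
In each class, a bounded bilateral instance attains the sharp ratio.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:attain}]
Let $\rho_*$ be the sharp ratio and take $\rho\in(\rho_*,.97)$. By
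Theorem~\ref{thm:reduction}, $\Delta<0$ for some $a$ and some interior basic
buyer. Pair it with its hard seller and rescale so that $\sigma(0)=1$. Then
$S\le1$ and $\E B\ge H(1)>.03$.

\emph{Truncation.} Let $\hat B=\min\{B,50\}$, $q_0=\Prb(B>50)$, and
$h=\E(B-50)_+$, so that $G=\hat G+h$. The score $\hat u$ is $50$ below rank $q_0$
and equals $u$ above it, while $\int_0^{q_0}u=b^\sharp(q_0)\ge50q_0+kh$. Since
$\E v=s^\sharp(1)\le1$, Markov's inequality gives
\[
 \E(u-v)_+-\E(\hat u-v)_+\ge kh\,\Prb(v\le50)\ge.98\,kh.
\]
By \eqref{eq:score} and \eqref{eq:hard}, the truncated instance satisfies
\begin{equation}\label{eq:truncated}
 0\le\hat N_a\le k(\rho\hat G-\kappa A-.01h).
\end{equation}
In particular $h\le100\,\E\hat B$, and hence $\E\hat B\ge.03/101$.

\emph{Compactness.} Let $\rho\downarrow\rho_*$. Along a subsequence, the
multipliers converge to some $a\in[0,1]$, and the truncated quantile functions
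$b_n,s_n$ converge almost everywhere to bounded $b,s$. Limits of concave
functions are concave, so the limit instance lies in the same class. It has
$A+G\ge\E B>0$ and $\rho_*G\ge(1-\rho_*)A$, so $G>0$.

Take any rank rule $x$ and any $\theta\in(0,1)$. In the $n$th instance, run $x$
on the two ranks divided by $\theta$, with no trade if either exceeds $\theta$.
For every $\eta\in(0,1]$ we have $\liminf b_n(\theta\eta)\ge b(\eta)$ and
$\limsup s_n(\theta\eta)\le s(\eta)$. By Fatou's lemma, the values of these rules
have lower limit at least $\theta^2\mathcal L(x)$. Letting $\theta\uparrow1$ and
using \eqref{eq:truncated} gives $N_a\le k[\rho_*G-(1-\rho_*)A]$ in the limit
instance. Since $N_1>0$, we have $a<1$, and Lemma~\ref{lem:dual} yields
$W_{\SB}\le\rho_*W_{\FB}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:reduction} gives both guarantees.
Proposition~\ref{prop:constants}, Theorem~\ref{thm:value}, and
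Proposition~\ref{prop:attain} give the constants and their attainment.

For atomless buyers, add $\varepsilon(1-e^{-t})$ to the extremal $g$. The result
is concave and strictly increasing, so it defines an atomless MHR buyer. Both
$G$ and $N_a$ change by at most $\varepsilon$, the latter by
Lemma~\ref{lem:rank}. Fix the minimizing multiplier of the extremal instance.
Lemma~\ref{lem:dual} then shows that the ratio tends to $\rM$ as
$\varepsilon\downarrow0$.

For strong balance, let $P_1,\dots,P_n$ be the agents' interim net payments,
each a function of that agent's own type. Charge agent $i$
\[
 P_i-\frac1{n-1}\sum_{l\ne i}(P_l-\E P_l)-\frac\Lambda n.
\]
These charges sum to zero at every profile. By independence, every interim
payment falls by the constant $\Lambda/n\ge0$. So BIC and IR are preserved, and
$W_{\SB}$ is unchanged.
\end{proof}

\section{Conclusion}
Both welfare guarantees follow from one differential equation and two closure
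properties of its certificates. Conditioning is needed only on upper tails of
buyers, which is why the MHR guarantee survives every downward-closed
constraint. It remains open to obtain the digits \eqref{eq:digits} without a
global interval computation.

\appendix
\section{Proof of Theorem~\ref{thm:value}}\label{app:value}
We write the Pareto inequality in closed form and dispose of $a\ge1/2$ by crude
bounds. For $a\le1/2$ we compare with a single base point. The notation
introduced here is local to this appendix.

\subsection{A Closed Form}
For a Pareto pair put $x=p^{1/a}$, $y=r^{1/a}$, $X=x^k$, and $Y=y^k$. Apart from
their atoms at $1$, the variables $1-S$ and $B$ have densities $apt^{-a-1}$ on
$(x,1)$ and $art^{-a-1}$ on $(y,1)$. Integration gives $kA=ap\varphi(x)$ and
$kG=pr[1+a(1-X-Y)+a^2kZ]$, where
\[
 \varphi(x)=k\int_x^1\frac{1-t}{t^{1+a}}\dd t,\qquad
 Z=\int_x^1\!\!\int_y^1\frac{(s+t-1)_+}{(st)^{1+a}}\dd t\dd s.
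\]
Write $\rho=1/(1+\lambda)$. By Proposition~\ref{prop:constants}, $\rho\le\rU$ if
and only if every Pareto pair satisfies
\[
 \Psi(a,x,y):=\frac\lambda a+X+Y-1+\lambda y^{-a}\varphi(x)-akZ\ \ge\ 0.
\]
If $x+y>1$, a posted price is efficient. Then $G=G_{\SB}\le pr/k$, and the
condition holds.

Assume $x+y\le1$ from now on. The integrand of $Z$ then vanishes on
$(0,x)\times(0,y)$. Expanding $t^{-1-a}$ about $t=1$, and using symmetry, gives
\[
 Z=\sum_{n\ge1}\gamma_n(1-x^{n+k}-y^{n+k}),\qquad
 \gamma_n=\frac{(a+1)_{n-1}}{(n+1)!\,(n+k)},
\]
where $(\cdot)_n$ is the rising factorial. With
$j(x)=x^k(1+ak\sum_n\gamma_nx^n)$, we obtain
\begin{equation}\label{eq:psi}
 \Psi=\lambda/a+\lambda y^{-a}\varphi(x)+j(x)+j(y)-j(1).
\end{equation}
The beta series $\mathrm B(z,k)=\sum_{n\ge0}(a)_n/(n!\,(n+z))$ at $z=k$ and
$z=1$ gives $j(1)=(k\mathrm B(k,k)-1)/a$. We shall prove $\Psi\ge0$ for
\[
 \lambda=.12580703298.
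\]

\subsection{Large Multipliers}
Let $a\ge1/2$. The sum $\sum_n\gamma_n$ is a power series in $a$ with
nonnegative coefficients, hence convex. It equals $2-\pi^2/6$ at $a=0$ and $1$
at $a=1$. Therefore $Z\le.356+.644a$.

Put $m=a/k$ and $\Theta=X+Y-1+\lambda Y^{-m}\varphi$, so that
$\Psi=\lambda/a-akZ+\Theta$. Since $\varphi=\int_X^1(t^{-1-m}-1)\dd t$, the
quantity $\Theta$ increases with $m$ at fixed $X,Y$. At $m=1$ we have
$\varphi=(1-X)^2/X$. Then $\lambda>1/8$ and AM--GM give
\[
 \Theta\ge(1-X)\Bigl(\frac1{\sqrt{2X}}-1\Bigr)
 \ge\frac{(1-X)(1-2X)}{1+2X}\ge\sqrt6-\frac52>-.0506.
\]
For $a\le.55$ we also have $\lambda/a-akZ\ge.2287-.1776>.0506$, so $\Psi>0$.

The ratio $(t^{-1-m}-1)/(1+m)$ increases with $m$, so
$\varphi\ge(1-X)^2/(2kX)$. At $a=.55$, weighted AM--GM gives
\[
 Y+\lambda Y^{-m}\varphi\ge a^{-a}(\lambda\varphi/k)^k
 \ge\frac{.81\,(1-X)}{(1-X)^{.1}X^{.45}}\ge1-X,
\]
because the denominator is largest at $X=9/11$, where it is below $.78$. Thus
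$\Theta\ge0$ for all $a\ge.55$. Since
$a^2kZ\le.356\cdot\frac4{27}+.644\cdot\frac{27}{256}<\lambda$, again $\Psi>0$.

\subsection{Reduction to One Variable}
Let $a\le1/2$. We use two convexity properties. First, $j$ is convex in $X$, and
its series gives
\[
 X\frac{\mathrm dj}{\mathrm dX}=x^{-a}T(x),\qquad T(x):=\int_0^x(1-t)^{-a}\dd t.
\]
Second, $\varphi^k$ is convex in $\tau=-\log x$. Indeed,
\[
 \varphi=kx^{-a}\int_x^1(t-x)t^{a-2}\dd t,\qquad
 \varphi_\tau=kx^{-a}(1-x),\qquad \varphi_{\tau\tau}=kx^{-a}(a+kx),
\]
and the required inequality $\varphi\varphi_{\tau\tau}\ge a\varphi_\tau^2$
follows from
\[
 \int_x^1(t-x)t^{a-2}\dd t\ge2(1-\sqrt x)^2\ge\frac{(1-x)^2}{1+x}
 \ge\frac{a(1-x)^2}{a+kx}.
\]

Fix $x_0=e^{-\tau_x}$ and $y_0=e^{-\tau_y}$, where $\tau_x=1.3118469$ and
$\tau_y=3.4765283$. Define the following functions of $a$:
\begin{gather*}
 \Psi_0=\Psi(a,x_0,y_0),\qquad P=x_0^{-a}T(x_0),\qquad
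 R=\lambda y_0^{-a}\varphi(x_0),\\
 \theta=\frac{kT(y_0)}{\lambda a\varphi(x_0)},\qquad
 \nu=\frac{\lambda(1-x_0)}{T(x_0)}\Bigl(\frac\theta{y_0}\Bigr)^a.
\end{gather*}
Put $\xi=(x/x_0)^k$, $\chi=(y/y_0)^k$, and $\psi=(\varphi(x)/\varphi(x_0))^k$.
Three tangent inequalities and weighted AM--GM give
\begin{align*}
 j(x)&\ge j(x_0)+P(\xi-1),&
 j(y)&\ge j(y_0)+\frac{aR\theta}k(\chi-1),\\
 \psi&\ge1-\frac{kP\nu}{R\theta^a}\log\xi,&
 \lambda y^{-a}\varphi(x)&=R\psi^{1/k}\chi^{-a/k}
   \ge\frac Rk(\theta^a\psi-a\theta\chi).
\end{align*}
Insert these in \eqref{eq:psi}. The terms in $\chi$ cancel, and the remainder is
smallest at $\xi=\nu$. Hence
\begin{equation}\label{eq:loss}
 \Psi\ge\Psi_0-E_1-E_2,\qquad
 E_1=\frac Rk(k+a\theta-\theta^a),\qquad E_2=P\int_0^{\log\nu}te^t\dd t.
\end{equation}
The right side depends only on $a$. Using $1-1/w\le\log w$, we also have
\begin{equation}\label{eq:E1}
 E_1=aR\int_\theta^1(t-\theta)t^{a-2}\dd t
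 \le\tfrac12aR\max\{1,\theta\}\log^2\theta.
\end{equation}

\subsection{The Base Point and the Final Bound}
Let $a_0=.3231442$ and $\varepsilon=2\cdot10^{-7}$. The table lists the terms of
\eqref{eq:psi} at $(a_0,x_0,y_0)$, to within one unit in the last place. The
series for $j(x_0)$ and $j(y_0)$ have positive terms with ratio below $.27$.
The other three terms have closed forms.
\begin{center}
\begin{tabular}{lrr}
\toprule
Term & Value & Derivative in $a$\\
\midrule
$\lambda/a$ & $.389321649530$ & $-1.20479232$\\
$R$ & $.200148188631$ & $.57298438$\\
$j(x_0)$ & $.419343524188$ & $.56781383$\\
$j(y_0)$ & $.095266526142$ & $.33162564$\\
$-j(1)$ & $-1.104079888358$ & $-.26763164$\\
\bottomrule
\end{tabular}
\end{center}
At the same point, $x_0\simeq.2693221856$, $T(x_0)\simeq.2827000839$,
$T(y_0)\simeq.0310711110$, and $\varphi(x_0)\simeq.5173109318$. Writing
$\Psi_*=\Psi_0(a_0)$, we conclude that
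\begin{equation}\label{eq:point}
 1.2\cdot10^{-10}<\Psi_*<1.4\cdot10^{-10},\qquad
 |\Psi_0'(a_0)|,\ |\log\theta(a_0)|,\ |\log\nu(a_0)|\le\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
For the lower bound, only $a\le1/2$ remains. Put $\delta=a-a_0$ and
$d=|\delta|+\varepsilon$.

\emph{Growth of $\Psi_0$.} Let $Q=\Psi_0-\lambda/a=x_0^k+y_0^k-1+R-akZ$. We bound
its second derivative in $a$ term by term.
\begin{itemize}
\item $(x_0^k+y_0^k)''=\tau_x^2x_0^k+\tau_y^2y_0^k$ increases with $a$. It
exceeds $.83$ at $0$ and $1.85$ at $a_0$.
\item $R''=\lambda\int_0^{\tau_x}(kw-2)\,we^{aw}(1-e^{-t})\dd t$, where
$w=t+\tau_y$. The factor $kw-2$ increases and has positive mean, and the other
factor is positive and increasing. So $R''\ge0$ by Chebyshev's integral
inequality.
\item By its integral form, $Z=\sum_iz_ia^i$ with $z_i\ge0$. Here
$\sum_iz_i\le1$ and $z_0\ge(2-\pi^2/6)(1-x_0^2-y_0^2)>.3$. For $i\ge1$ we have
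$(a^{i+1}k)''\le i(i+1)a^{i-1}k\le2$. Hence $(akZ)''\le2-4z_0<.8$.
\end{itemize}
Thus $Q''\ge0$, and $Q''\ge1$ for $a\ge a_0$. The function $\lambda/a$ exceeds its
tangent at $a_0$ by $\lambda\delta^2/(aa_0^2)\ge1.2\,\delta^2/a$. Therefore
\begin{equation}\label{eq:gain}
 \Psi_0\ge\Psi_*-\varepsilon|\delta|+
 \begin{cases}1.2\,\delta^2/a,&\delta\le0,\\2.9\,\delta^2,&\delta\ge0.\end{cases}
\end{equation}

\emph{Drift of $\theta$ and $\nu$.} The derivative $\partial_a\log T(z)$ is the
mean of $-\log(1-t)$ under an increasing density on $[0,z]$. It therefore lies
in $[z/2,-\log(1-z)]$. Likewise $\varphi(x_0)/k=\int_0^{\tau_x}e^{at}(1-e^{-t})\dd t$
has logarithmic derivative in $[\tau_x/2,\tau_x]$. So, for some
$c_1\in[.62,1.32]$ and $c_2\in[3.16,3.35]$,
\begin{align*}
 \log\theta&=\log\theta(a_0)-\log(a/a_0)-c_1\delta,\\
 \log\nu&=\log\nu(a_0)+(c_2-ac_1)\delta-a\log(a/a_0).
\end{align*}
Since $|\log(a/a_0)|\le|\delta|/\sqrt{aa_0}$, the first line gives
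$a\log^2\theta\le7.3\,d^2$. In the second line, $a\log(a/a_0)/\delta$ lies in
$[0,1]$ for $\delta<0$ and in $[1,1.55]$ for $\delta>0$.

\emph{The two losses.} The functions $P$, $R$, and $y_0^{-a}T(y_0)$ increase on
$(0,1/2]$. If $\delta\le0$, then $\log\theta\ge-\varepsilon$ and
$-3.35\,d\le\log\nu\le\varepsilon$. Also $aR\theta=ky_0^{-a}T(y_0)<.0956$ and
$P<.432$. By \eqref{eq:loss} and \eqref{eq:E1},
\[
 E_1+E_2\le.35\,d^2/a+2.43\,d^2\le1.14\,d^2/a.
\]
If $\delta\ge0$, then $\log\theta\le\varepsilon$ and
$-\varepsilon\le\log\nu\le2.15\,d<.381$. Also $R<.3191$ and $P<.56$, and
$\int_0^lte^t\dd t\le.65\,l^2$ for $l\le.381$. Hence
\[
 E_1+E_2\le1.17\,d^2+1.69\,d^2=2.86\,d^2.
\]

\emph{The enclosure.} Combine these bounds with \eqref{eq:loss} and
\eqref{eq:gain}. The quantity
\[
 .04\,\delta^2-7\varepsilon|\delta|-3\varepsilon^2
\]
is a lower bound for $a(\Psi-\Psi_*)$ when $\delta\le0$, and for $\Psi-\Psi_*$
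when $\delta\ge0$. It is positive if $|\delta|\ge200\varepsilon$. Otherwise
$a>.3$, and it is at least $-310\varepsilon^2>-1.3\cdot10^{-11}$. In every case
\eqref{eq:point} gives $\Psi>0$. Thus $\rU\ge1/1.12580703298>.8882516903$.

At the base point, the coefficient of $\lambda$ in \eqref{eq:psi} exceeds $4$.
Lowering $\lambda$ by $8\cdot10^{-11}$ therefore makes $\Psi$ negative there.
Hence $\rU<1/1.1258070329<.8882516904$.
\end{proof}

\end{document}
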